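\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\assign}{\mathrm{assign}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Jl}{J_{\mathrm{long}}}

\title{Breaking symmetries in makespan scheduling:\\
polynomially many rounds and tight bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Verdugo, Verschae and Wiese studied lift-and-project hierarchies for the minimum makespan problem on identical machines. They showed that the configuration linear program keeps an integrality gap of $1.0009$ after $\Omega(n)$ rounds of Sum of Squares (SoS), whereas $2^{\tilde O(1/\eps^2)}$ rounds of Sherali-Adams (SA) bring the gap of the assignment linear program down to $1+\eps$ once the machine symmetries are broken. We improve both results. First, we raise the lower bound to $17/16$. Second, we give inequalities that keep every schedule, up to a permutation of the machines, and for which $O(\eps^{-2}\log(1/\eps))$ rounds of SA suffice. We also determine the optimal number of rounds for the two kinds of inequalities used in the earlier work. If the machines are sorted lexicographically by their numbers of jobs in given size intervals, it is $2^{\Theta(1/\sqrt\eps)}$. If jobs of almost equal size are ordered, it is $\Theta(\eps^{-1}\log(1/\eps))$, where the previous bound was $O(\eps^{-5})$. In both cases the upper bound holds for SA and the lower bound holds for SoS.
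\end{abstract}

\tableofcontents

\section{Introduction}

The Sherali-Adams (SA) and Sum of Squares (SoS) hierarchies strengthen the relaxation of a binary program round by round, and the size of the lifted program is exponential in the number of rounds. Both can be very slow on symmetric formulations of easy problems. Verdugo, Verschae and Wiese~\cite{VVW} showed that for a basic scheduling problem this defect can be repaired by adding symmetry breaking inequalities before lifting. In this article we study how many rounds are needed after such a repair, and how the answer depends on the inequalities.

\paragraph{Minimum makespan scheduling.}
We are given a set $J$ of $n$ jobs with rational sizes $p_j>0$, and $m$ identical machines. A schedule places each job on one machine. Its makespan is the largest load of a machine, and $\OPT$ denotes the smallest possible makespan. For a target value $T\ge\max_jp_j$, the \emph{assignment linear program} has a variable for each pair of a machine and a job. The \emph{configuration linear program} has one for each pair of a machine and a multiset of sizes with sum at most $T$. A relaxation has \emph{integrality gap} at most $\alpha$ if its feasibility for the target $T$ implies $\OPT\le\alpha T$.

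\paragraph{Integrality gaps.}
Kurpisz et al.~\cite{KMMMVW} proved that the configuration linear program has a gap of at least $1024/1023\approx1.0009$, even after $\Omega(n)$ rounds of SA. This was extended to SoS in~\cite[Theorem 1]{VVW}, using the representation theory of the symmetric group. Our first result gives a larger gap with a much shorter proof.

\begin{theorem}\label{thm:gap}
For every $n\ge18$ there is an instance with $n$ jobs on which the configuration linear program has an integrality gap of at least $17/16=1.0625$ after $\lfloor n/6\rfloor-2$ rounds of SoS.
\end{theorem}

\paragraph{Symmetries and hierarchies.}
The main positive result of~\cite{VVW}, their Theorem 2, states that $2^{\tilde O(1/\eps^2)}$ rounds of SA give a gap of $1+\eps$ when the machine symmetries of the assignment linear program are broken. A number of rounds polynomial in $1/\eps$ is obtained there only with further constraints, which may cut off all optimal schedules. Our main result shows that permuting the machines is enough.

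\begin{theorem}\label{thm:main}
Given an instance, a target $T$ and $\eps\in(0,1/2]$, one can compute $O(nm/\eps)$ inequalities, in time polynomial in the input size and $1/\eps$, with the following properties.
\begin{enumerate}
\item[$(a)$] Every schedule of makespan at most $T$ satisfies all of them after a permutation of the machines.
\item[$(b)$] If they are added to the assignment linear program, then $O(\eps^{-2}\log(1/\eps))$ rounds of SA give an integrality gap of at most $1+\eps$.
\end{enumerate}
\end{theorem}

For fixed $\eps$ the number of inequalities is linear in the number of variables, and no variables are added. The idea is to use the order of the machines as a memory. A few machines are arranged so that their relative order records how many jobs of each size lie on a long interval of machines. The hierarchy can then branch on these global counts at the cost of a local condition.

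The formulation of~\cite{VVW} is smaller. It has $m-1$ inequalities, which sort the machines lexicographically by their numbers of jobs in a list of size intervals. We call such a list a \emph{lexicographic rule}; see Section~\ref{sec:lex}. For these rules the number of rounds can be reduced considerably, but not to a polynomial.

\begin{theorem}\label{thm:lex}
Consider the assignment linear program with the $m-1$ inequalities of a lexicographic rule.
\begin{enumerate}
\item[$(a)$] There is a rule, independent of $\eps$, for which $2^{O(1/\sqrt\eps)}$ rounds of SA give an integrality gap of at most $1+\eps$, for every $\eps\in(0,1]$.
\item[$(b)$] For all small enough $\eps$ and every rule, SoS needs $2^{\Omega(1/\sqrt\eps)}$ rounds to reach this gap.
\end{enumerate}
\end{theorem}

Finally, it is shown in~\cite{VVW} that $4/\eps^5$ rounds suffice if one also breaks approximate symmetries. An \emph{$\eps$-ordering} consists of disjoint sequences of jobs, called chains, such that the sizes within a chain differ by a factor of at most $1+\eps$. Its constraints require the machine index to be non-decreasing along each chain; see Section~\ref{sec:order}. They leave an integral solution whenever $T\ge(1+\eps)\OPT$.

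\begin{theorem}\label{thm:order}
Consider the assignment linear program with the constraints of an $\eps$-ordering, where $1/\eps\ge2$ is an integer.
\begin{enumerate}
\item[$(a)$] There is an $\eps$-ordering, enforced by fewer than $n$ inequalities, for which $O(\eps^{-1}\log(1/\eps))$ rounds of SA give an integrality gap of at most $1+\eps$.
\item[$(b)$] For all small enough $\eps$, SoS needs $\Omega(\eps^{-1}\log(1/\eps))$ rounds to reach this gap. This holds even if the ordering depends on the instance and a lexicographic rule is added.
\end{enumerate}
\end{theorem}

We do not know whether the constant in Theorem~\ref{thm:gap} or the exponent $2$ in Theorem~\ref{thm:main} is optimal. Under the Exponential Time Hypothesis, the exponent cannot be smaller than $1$. Indeed, for every $\delta>0$, Chen, Jansen and Zhang~\cite{CJZ} reduce a 3-SAT formula of size $N$ to an instance with $O(N)$ jobs and machines, integral sizes, and a target of $O(N^{1+\delta})$.

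\subsection{Related work}

\paragraph{Upper bounds.}
The first approximation scheme for the problem is due to Hochbaum and Shmoys~\cite{HS}, and we use their separation into long and short jobs. In Theorem~\ref{thm:lex}$(a)$ we follow~\cite{VVW} in conditioning on both ends of a run of equal machines. We combine this with the slot relaxation of Buchem, Rohwedder, Vredeveld and Wiese~\cite{BRVW}, which allows much coarser size classes. The ordering constraints are also from~\cite{VVW}. Our analysis of them is a variant of the argument that SA is strong on programs of small treewidth; see Bienstock and Ozbay~\cite{BO}.

\paragraph{Lower bounds.}
Our lower bounds are low-degree reductions from two classical hard systems for SoS. One is the knapsack equation of Grigoriev~\cite{Gknap,Lau}. The other is the system of parity equations on an expander~\cite{Gpar,Sch}. The job sizes in Theorem~\ref{thm:gap} are not new: to our knowledge they form the cutting stock instance of capacity $16$ without the integer round-up property found by Ripatti and Kartak~\cite{RK}. On two machines the configuration linear program has no gap, as shown recently by Encz, Mastrolilli and Vercesi~\cite{EMV}.

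\paragraph{Symmetric formulations.}
Margot~\cite{Mar} surveys symmetry handling in integer programming. Faenza, Verdugo, Verschae and Villagra~\cite{FVVV} show that on highly transitive polytopes several linear hierarchies are equally effective at detecting integer emptiness. We are not aware of earlier improvements on the bounds of~\cite{VVW}.

\section{Preliminaries: Pseudoexpectations and Conditioning}

Consider a system of affine constraints $g\ge0$ and $h=0$ in binary variables $(x_e)_{e\in E}$. We write $x_A=\prod_{e\in A}x_e$. A \emph{degree-$r$ SoS pseudoexpectation} is a linear functional $\pE$ on the polynomials of degree at most $r$, taken modulo the relations $x_e^2=x_e$, such that
\[
\pE(1)=1,\qquad \pE(f^2)\ge0,\qquad \pE(f^2g)\ge0,\qquad \pE(fh)=0 .
\]
These conditions range over all constraints and all $f$ for which the product has degree at most $r$. As usual, this degree is measured before reducing the product. A \emph{degree-$r$ SA pseudoexpectation} is defined in the same way, with the products $x_A\prod_{e\in A'}(1-x_e)$ in place of the squares. An SoS pseudoexpectation of degree $2r$ is an SA pseudoexpectation of degree $r$. We say that a program is feasible after $r$ rounds if it has a pseudoexpectation of degree $r$.

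\medskip\noindent{\it Conditioning.}
Fix a degree-$r$ SA pseudoexpectation. We call $A\subseteq E$ \emph{positive} if $|A|\le r$ and $\pE(x_A)>0$. For a positive set with $|A|<r$, define the point $x^A$ by $x^A_e=\pE(x_Ax_e)/\pE(x_A)$. The following facts are immediate from the definition, and we use them without reference. Subsets of positive sets are positive. The point $x^A$ satisfies all constraints and equals one on $A$. Moreover, $x^A_e>0$ if and only if $A\cup\{e\}$ is positive.

\medskip\noindent{\it The assignment linear program.}
The program $\assign(T)$ has $E=[m]\times J$ and the constraints
\[
\sum_{i\in[m]}x_{ij}=1\quad(j\in J),\qquad
\sum_{j\in J}p_jx_{ij}\le T\quad(i\in[m]),\qquad x\ge0 .
\]
Given an integer $k\ge2$, a job is \emph{long} if $p_j>T/k$ and \emph{short} otherwise. Let $\Jl$ be the set of long jobs. A positive set $A$ with $|A|<r$ \emph{settles} machine $i$ if $x^A_{ij}=0$ for all long jobs $j$ with $(i,j)\notin A$. Then every positive superset of $A$ of size less than $r$ also settles $i$, with the same long jobs.

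\begin{lemma}\label{lem:settle}
Consider a degree-$r$ SA pseudoexpectation for a program that includes the constraints of $\assign(T)$, with $r>k$.
\begin{enumerate}
\item[$(a)$] A positive set has at most $k-1$ long jobs on each machine.
\item[$(b)$] Let $M\subseteq[m]$ with $k|M|\le r$. Every positive subset of $M\times\Jl$ extends to a positive subset of $M\times\Jl$ that settles all machines of $M$.
\item[$(c)$] If the long jobs have a schedule of makespan $T'$, then $\OPT\le\max\{T',(1+1/k)T\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a positive set $A$ consisted of $k$ long jobs on one machine, then $x^A$ would violate a load constraint. This proves $(a)$. Hence the positive subsets of $M\times\Jl$ have size less than $r$, and a maximal one settles $M$. For $(c)$, add the short jobs one at a time to a least loaded machine. Its load is at most $T$ before the addition, because $\sum_jp_j\le mT$.
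\end{proof}

\section{Lower Bound: A Larger Gap for the Configuration Linear Program}

Let $n_p$ be the number of jobs of size $p$, and let $m(p,C)$ be the multiplicity of $p$ in a multiset $C$. The configuration linear program has a variable $y_{iC}\ge0$ for each machine $i$ and each multiset $C$ of sizes with sum at most $T$. Its constraints are
\[
\sum_Cy_{iC}=1\quad\text{for all }i,\qquad\sum_{i,C}m(p,C)\,y_{iC}=n_p\quad\text{for all }p.
\]

\noindent{\it Hard instances.}
The multisets
\[
C_1=\{8,8\},\quad C_2=\{7,7,2\},\quad C_3=\{10,3,3\},\quad C_4=\{10,2,2,2\}
\]
have sum $16$. Let $H=\{10,8,7,3,2,2\}$ and $H'=C_1+C_3$, where $+$ is the union of multisets. Then $H+H=C_1+C_2+C_3+C_4$. An odd number of copies of $H$, however, cannot be packed perfectly.

\begin{lemma}\label{lem:parity}
Let $u$ be odd. The union of $u$ copies of $H$, $u'$ copies of $H'$ and any number of zeros cannot be split into $2(u+u')$ parts of sum $16$.
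\end{lemma}

\begin{proof}
Give weight $1$ to each $10$, weight $1/2$ to each $7$ and $8$, and weight $0$ to the other elements. A part has weight at most one, and the total weight is $2(u+u')$. So every part has weight exactly one. A part that contains an $8$ therefore contains exactly one more element from $\{7,8\}$. This element is not a $7$, since $8+7$ cannot be completed to $16$. Thus the $8$s come in pairs, but their number $u+2u'$ is odd.
\end{proof}

\begin{theorem}[\cite{Gknap,Lau}]\label{thm:knapsack}
For odd $u$, the equation $z_1+\dots+z_u=u/2$ in binary variables has an SoS pseudoexpectation of degree $u-1$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $u$ be the largest odd integer with $6u\le n$. Take $u$ copies of $H$ as job sizes, and $2u$ machines. Add $n-6u$ jobs of size $16$ and as many machines. In a schedule of makespan at most $16$ every load is exactly $16$, so Lemma~\ref{lem:parity} gives $\OPT\ge17$.

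Let $T=16$. For $a\in[u]$ substitute
\[
y_{2a-1,C_1}=y_{2a,C_3}=z_a,\qquad y_{2a-1,C_2}=y_{2a,C_4}=1-z_a .
\]
Put $y_{i,\{16\}}=1$ on the additional machines, and set all other variables to zero. This substitution is affine and preserves the relations $y^2=y$. The machine equations hold identically. Each size equation becomes an affine function of $\sum_az_a$ that vanishes at $u/2$, and hence a multiple of $\sum_az_a-u/2$. Since $u-1$ is even and $f^2y\equiv(fy)^2$, the conditions for $y\ge0$ follow from those for squares. Composing the substitution with the functional of Theorem~\ref{thm:knapsack} thus gives a pseudoexpectation of degree $u-1\ge\lfloor n/6\rfloor-2$.
\end{proof}

\section{Upper Bounds: Three Ways of Breaking Symmetries}

\noindent{\it Roadmap.}
Section~\ref{sec:registers} defines the inequalities of Theorem~\ref{thm:main} and shows that they keep every schedule. Section~\ref{sec:rounding} rounds the lifted program. Sections~\ref{sec:lex} and~\ref{sec:order} prove the upper bounds in Theorems~\ref{thm:lex} and~\ref{thm:order}.

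\medskip\noindent{\it Size classes.}
Except in Section~\ref{sec:lex}, we assume without loss of generality that $k=1/\eps$ is an integer. Let $s=\lceil\log_{1+\eps}k\rceil=O(k\log k)$, and split the long jobs into the classes
\[
J_q=\{j\in\Jl:(1+\eps)^{-q}T<p_j\le(1+\eps)^{1-q}T\},\qquad q\in[s].
\]

\subsection{Symmetry breaking inequalities}\label{sec:registers}

Let $V=36k$, $g=2s+V$ and $b=2g+36k$. We will use $r=3kb=O(k^2\log k)$ rounds.

In three cases we add no inequalities, because the long jobs have a schedule of makespan at most $T$ whenever the lifted program is feasible, and Lemma~\ref{lem:settle}$(c)$ applies. If $m<b$, we can settle all machines. If $|\Jl|\le m$, each long job can have its own machine. If the long jobs have total size at most $mT/2$, then First Fit with capacity $T$ needs at most $m$ machines, since any two machines that it opens have a combined load above $T$. From now on assume that
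\begin{equation}\label{eq:assume}
m\ge b,\qquad |\Jl|>m,\qquad \sum_{j\in\Jl}p_j>mT/2 .
\end{equation}

\noindent{\it The tree.}
We build a binary tree whose nodes are intervals of machines. The root is $[m]$. A node $U$ with $|U|\ge2b$ is split into two children of sizes $\lfloor|U|/2\rfloor$ and $\lceil|U|/2\rceil$. Every leaf thus has between $b$ and $2b-1$ machines. For a node $U$ and $q\in[s]$, define
\[
N_{U,q}(x)=\sum_{i\in U}\sum_{j\in J_q}x_{ij},\qquad
D_{U,q}(x)=N_{U,q}(x)-\left\lceil\frac{|U|\,|J_q|}{m}\right\rceil+18k .
\]

\noindent{\it Registers.}
The first $g$ machines of a leaf form its \emph{register}. We call $V$ of these machines \emph{rulers} and the other $2s$ \emph{pointers}. There are fewer than twice as many nodes as leaves. So we can give each node $U$ a register $R(U)$ and pointers $\pi(U,1),\dots,\pi(U,s)$ in it, in such a way that no pointer is used twice. The rulers of $R(U)$, in order of their indices, are denoted by $\rho(U,1),\dots,\rho(U,V)$. Let $R_1$ be the register of the first leaf.

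Number the long jobs arbitrarily. The \emph{leader} of a machine is its long job with the smallest number. We will store $D_{U,q}$ as the number of rulers of $R(U)$ whose leader precedes that of $\pi(U,q)$. To compare leaders we use, for $j\in\Jl$, the affine function
\[
\psi_j(i,i')=1-x_{ij}+\sum_{j'\in\Jl:\,j'<j}x_{i'j'} .
\]
On a schedule it is a non-negative integer. If two distinct machines $i,i'$ have leaders, then $\psi_j(i,i')=0$ for some $j$ if and only if the leader of $i$ precedes that of $i'$.

\medskip\noindent{\it The linear program.}
The program $\reg(T)$ consists of $\assign(T)$ and the constraints
\begin{alignat}{2}
0\le D_{U,q}(x)&\le V&&\quad\text{for all }U,q,\label{eq:range}\\
\sum_{j\in\Jl}x_{ij}&\ge1&&\quad\text{for all machines $i$ in a register},\label{eq:leader}\\
\sum_{i\in R}\sum_{j\in\Jl}x_{ij}&=\sum_{i\in R_1}\sum_{j\in\Jl}x_{ij}&&\quad\text{for all registers }R,\label{eq:equal}\\
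D_{U,q}(x)&\ge v-2V\psi_j\big(\rho(U,v),\pi(U,q)\big)&&\quad\text{for all }U,q,\ v\in[V],\ j\in\Jl,\label{eq:above}\\
D_{U,q}(x)&\le v-1+2V\psi_j\big(\pi(U,q),\rho(U,v)\big)&&\quad\text{for all }U,q,\ v\in[V],\ j\in\Jl.\label{eq:below}
\end{alignat}
The tree has at most $2m/b\le m/(2s)$ nodes, so we have added $O(nmV)=O(nm/\eps)$ inequalities. The next lemma is part $(a)$ of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:valid}
Every schedule of makespan at most $T$ is feasible for $\reg(T)$ after a permutation of the machines.
\end{lemma}

The proof uses the rounding theorem of Beck and Fiala in the following form.

\begin{theorem}[\cite{BF,KLRTVV}]\label{thm:BF}
Let $w_1,\dots,w_t$ be real vectors with $\|w_i\|_1\le\Delta$, and let $\theta\in[0,1]$. Then there is a set $I\subseteq[t]$ with $\|\sum_{i\in I}w_i-\theta\sum_{i=1}^tw_i\|_\infty\le\Delta$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:valid}]
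The schedule splits $J$ into $m$ parts, each with at most $k-1$ long jobs. We first distribute the parts among the leaves, then choose the parts of each register, and finally order them.

To a part $P$ we associate a vector $w(P)$. Its entries are the numbers $|P\cap J_q|/k$ for $q\in[s]$, the indicators of $|P\cap\Jl|=\kappa$ for $\kappa\in[k-1]$, and the constant $1$. Then $\|w(P)\|_1\le3$ and $\|w(P)\|_\infty\le1$. Suppose that an inner node $U$ has received $|U|$ parts, whose vectors have sum $w(U)$, and let $U'$ be a child. Apply Theorem~\ref{thm:BF} with $\theta=|U'|/|U|$. By the last entry, the number of selected parts is within $3$ of $|U'|$. We correct this number, give the selected parts to $U'$, and give the rest to the other child. Each of the two children $U'$ then satisfies
\[
\Big\|w(U')-\frac{|U'|}{|U|}w(U)\Big\|_\infty\le6 .
\]
Since $|U'|/|U|\le2/3$ and $\frac23\cdot18+6=18$, induction from the root gives
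\begin{equation}\label{eq:balance}
\Big\|w(U)-\frac{|U|}{m}w([m])\Big\|_\infty\le18\qquad\text{for every node }U.
\end{equation}
As $N_{U,q}$ is an integer, this implies~\eqref{eq:range}.

Let $m_\kappa$ be the number of parts with exactly $\kappa$ long jobs. By~\eqref{eq:assume} we have $\sum_{\kappa=1}^{k-1}m_\kappa>m/2$. By~\eqref{eq:balance}, every leaf has at least $t_\kappa=\max\{0,\lceil bm_\kappa/m\rceil-18\}$ such parts, and $\sum_{\kappa=1}^{k-1}t_\kappa\ge b/2-18k=g$. Fix integers $0\le g_\kappa\le t_\kappa$ with $\sum_{\kappa=1}^{k-1}g_\kappa=g$. In every leaf, and for each $\kappa$, put $g_\kappa$ parts with $\kappa$ long jobs into the register. This gives~\eqref{eq:leader} and~\eqref{eq:equal}.

Every node is a union of leaves, so permuting the parts within a register changes none of the values $D_{U,q}$. List the machines of each register so that the rulers appear in their order, and each pointer $\pi(U,q)$ comes after exactly $D_{U,q}$ rulers. Assign the parts along this list in increasing order of their leaders. If the term $\psi_j$ in~\eqref{eq:above} is zero, then the ruler precedes the pointer in the list, so $D_{U,q}\ge v$. Otherwise $\psi_j\ge1$, and the inequality follows from~\eqref{eq:range}. The argument for~\eqref{eq:below} is symmetric.
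\end{proof}

\noindent{\bf Remark.}
In~\cite{VVW}, a single symmetry breaking inequality is required to keep a point of every orbit in $\RR^{[m]\times J}$. Each of our inequalities can be written in this way. Indeed, each of them holds at the point with all entries $1/m$, where $\psi_j\ge1/2$. After adding multiples of the job equations, it therefore reads $a^\top x\le\beta$ with $\beta\ge0$ and $\sum_ia_{ij}=0$ for all $j$. Then $a^\top x$ averages to zero on every orbit. For the system as a whole, we claim only that it meets the orbit of every integral solution.

\subsection{Rounding the lifted program: Proof of Theorem~\ref{thm:main}}\label{sec:rounding}

Let $\pE$ be an SA pseudoexpectation of degree $r=3kb$ for $\reg(T)$. By Lemma~\ref{lem:settle} we can settle up to $3b$ machines at a time. Fix a positive set $A_0\subseteq R_1\times\Jl$ that settles $R_1$.

A \emph{reading} of a register $R$ is a set $A\subseteq R\times\Jl$ such that $|A|=|A_0|$ and $A_0\cup A$ is positive. If a positive superset of $A_0$ settles $R$, then by~\eqref{eq:equal} its pairs in $R\times\Jl$ form a reading. The next lemma shows that a reading determines the stored counts, whatever else we condition on.

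\begin{lemma}\label{lem:read}
Let $U$ be a node and $A$ a reading of $R(U)$. There is a vector $N(U,A)\in\ZZ^s$ such that $N_{U,q}(x^{A'})=N(U,A)_q$ for all $q\in[s]$ and all positive $A'\supseteq A_0\cup A$ with $|A'|<r$.
\end{lemma}

\begin{proof}
Let $x=x^{A'}$. Since $A_0$ settles $R_1$, equation~\eqref{eq:equal} shows that the entries of $x$ on $R(U)\times\Jl$ sum to $|A|$. So on these pairs $x$ is the indicator vector of $A$. By~\eqref{eq:leader} and the job equations, the machines of $R(U)$ have distinct leaders, and these depend only on $A$.

Fix $q$ and $v\in[V]$. If the leader of $\rho(U,v)$ precedes that of $\pi(U,q)$, then~\eqref{eq:above} gives $D_{U,q}(x)\ge v$. Otherwise~\eqref{eq:below} gives $D_{U,q}(x)\le v-1$. Together with~\eqref{eq:range}, this shows that $D_{U,q}(x)$ equals the number of indices $v$ of the first kind.
\end{proof}

Call a vector \emph{feasible} if it equals $(|S\cap J_q|)_{q\in[s]}$ for a set $S\subseteq\Jl$ of total size at most $T$.

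\begin{lemma}\label{lem:induction}
For every node $U$ and every reading $A$ of $R(U)$, the vector $N(U,A)$ is a sum of $|U|$ feasible vectors.
\end{lemma}

\begin{proof}
We use induction on the tree. If $U$ is a leaf, extend $A_0\cup A$ to a positive set $A'$ that settles $U$. This involves at most $2g+2b\le3b$ machines. In $x^{A'}$ every machine of $U$ has an integral set of long jobs, of total size at most $T$. By Lemma~\ref{lem:read}, the vectors of these sets sum to $N(U,A)$.

If $U$ has children $U_1,U_2$, extend $A_0\cup A$ to a positive set $A'$ that settles $R(U_1)$ and $R(U_2)$. This involves at most $4g\le3b$ machines. Let $A_1,A_2$ be the resulting readings of these two registers. Evaluating the identity $N_{U,q}=N_{U_1,q}+N_{U_2,q}$ at $x^{A'}$ gives
\[
N(U,A)=N(U_1,A_1)+N(U_2,A_2).
\]
The induction hypothesis applies to both terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
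Only part $(b)$ remains. Extend $A_0$ so as to settle $R([m])$, and let $A$ be the resulting reading. The job equations give $N([m],A)=(|J_q|)_{q\in[s]}$. By Lemma~\ref{lem:induction} this vector is a sum of $m$ feasible vectors. Distribute the jobs of each class among the machines according to these vectors. Sizes within a class differ by a factor of at most $1+\eps$, so each load is at most $(1+\eps)T$. Lemma~\ref{lem:settle}$(c)$ gives $\OPT\le(1+\eps)T$.
\end{proof}

\subsection{Lexicographic rules: Proof of Theorem~\ref{thm:lex}(a)}\label{sec:lex}

A \emph{lexicographic rule} is a list of intervals $I_1,\dots,I_h\subseteq(0,1]$. The list may depend on $n$, $m$ and $\eps$, but not on the job sizes, and the intervals may overlap. The \emph{signature} of a set $S$ of jobs is the vector with entries $|\{j\in S:p_j/T\in I_q\}|$ for $q\in[h]$. Let $B$ be an integer larger than all entries of the signature of $J$. The inequalities of the rule are
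\begin{equation}\label{eq:lex}
\sum_{q=1}^hB^{h-q}\sum_{j:\,p_j/T\in I_q}(x_{ij}-x_{i+1,j})\ge0\qquad\text{for all }i\in[m-1].
\end{equation}
A schedule satisfies them if and only if the signatures of its machines are lexicographically non-increasing. The formulation of~\cite{VVW} is the rule that cuts $[\eps,1)$ into intervals of length $\eps^2$.

We use the \emph{dyadic rule}. Its intervals are $(\theta,1]$ for $\theta=\frac12,\frac14,\frac34,\frac18,\frac38,\dots$, where $\theta$ runs through the dyadic fractions with denominator at most $n$, in order of their denominators. We take $B=n^44^n+1$, so the coefficients have polynomial encoding length.

\begin{proposition}\label{prop:dyadic}
Let $k\ge2$ be a power of two, and let $K$ be the total number of partitions of the integers $0,\dots,k-1$. If $\assign(T)$ with the dyadic rule has an SA pseudoexpectation of degree $r=(2K+1)k$, then $\OPT\le(1+3/k)T$.
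\end{proposition}

The classical bound on the partition function gives $K\le k\,e^{\pi\sqrt{2k/3}}$. So Theorem~\ref{thm:lex}$(a)$ follows by taking $3/\eps\le k<6/\eps$. For the rounding we need a weak form of a result of Buchem et al.~\cite{BRVW}, for which we include a short proof.

\begin{lemma}\label{lem:slots}
Let the jobs be split into classes, within which the sizes differ by at most $\Delta$. Consider a fractional assignment that gives each machine an integral amount of each class. Then there is a schedule in which every load exceeds the fractional one by at most $2\Delta$.
\end{lemma}

\begin{proof}
Give each machine as many slots of each class as its amount of that class. A bijection between the jobs and the slots of each class defines a vector of sizes, indexed by the slots. Let $\Pi$ be the convex hull of these vectors. It is a product of permutahedra, so each of its edges is parallel to a difference of two unit vectors. Hence at most $2d$ coordinates are non-constant on a face of dimension $d$.

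Spread the fractional jobs of each machine evenly over its slots of the same class. By Birkhoff's theorem, this gives a point $z\in\Pi$ whose sums over the machines are the fractional loads. Start with $F=\Pi$ and $M=[m]$, and repeat the following while $M\ne\emptyset$. Intersect $F$ with the $|M|$ hyperplanes that fix the loads of the machines in $M$, and move $z$ to a vertex of this polytope. Replace $F$ by its smallest face that contains $z$, which has dimension at most $|M|$. Some machine of $M$ now has at most two slots that are non-constant on $F$. Remove it from $M$; its load can later change by at most $2\Delta$. At the end, any vertex of $F$ gives the schedule.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dyadic}]
If $m\ge n$, then $\OPT\le T$. If $n<k$, then every positive set has at most $n<r$ elements, and a maximal one is a schedule of makespan at most $T$. So assume $m<n$ and $k\le n$.

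The first $k-1$ intervals of the rule are $(c/k,1]$ for $c\in[k-1]$, in some order. Split the long jobs into the classes $J'_c=\{j:c/k<p_j/T\le(c+1)/k\}$. The \emph{type} of a set $S\subseteq\Jl$ is the vector $(|S\cap J'_c|)_{c\in[k-1]}$. If $S$ has total size at most $T$, then $\sum_cc\,|S\cap J'_c|\le k-1$. So these sets have at most $K$ types.

Divide~\eqref{eq:lex} by $B^{h-k+1}$. The first $k-1$ intervals then contribute an integer $W_j\ge0$ to the coefficient of job $j$, with $W_j=0$ for short jobs. The other intervals contribute at most $1/(B-1)$. Write $W(S)=\sum_{j\in S}W_j$. Two sets of long jobs have the same value $W(S)$ if and only if they have the same type. With $\delta=n/(B-1)=n^{-3}4^{-n}$, every feasible point satisfies
\begin{equation}\label{eq:monotone}
\sum_jW_jx_{ij}\ge\sum_jW_jx_{i'j}-\delta\qquad\text{for all }i\le i'.
\end{equation}

\noindent{\it Phase 1: Finding the blocks.}
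We split $[m]$ into intervals, called blocks, and grow a positive set $A$ that settles their end machines. Initially $A=\emptyset$. Let $i$ be the first machine that is not yet in a block. Extend $A$ so as to settle $i$, and let $\sigma$ be the $W$-value of its long jobs. Let $i'\ge i$ be the last machine for which $A\cup(\{i'\}\times S)$ is positive for some $S\subseteq\Jl$ with $W(S)\ge\sigma$; machine $i$ itself has this property. Add these pairs to $A$, and then settle $i'$. By~\eqref{eq:monotone}, the long jobs of $i'$ have value exactly $\sigma$. The new block is $\{i,\dots,i'\}$, and we call $\sigma$ its value.

By the choice of $i'$, the next block has a smaller value. Hence there are at most $K$ blocks. This argument settles at most $2K+1$ machines, which Lemma~\ref{lem:settle} allows. The final set satisfies $|A|\le2K(k-1)<r-k$.

\medskip\noindent{\it Phase 2: The machines inside a block.}
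Let $u$ be a machine in a block of value $\sigma$, and let $(\tau_{uc})_c$ be the type with this value. We claim that
\begin{equation}\label{eq:near}
\Big|\sum_{j\in J'_c}x^A_{uj}-\tau_{uc}\Big|\le\frac1{n^2}\qquad\text{for all }c\in[k-1].
\end{equation}
For $S\subseteq\Jl$, let $y_S=\pE(x_Ax_{\{u\}\times S})/\pE(x_A)\in[0,1]$ if $|S|\le k$, and let $y_S=0$ otherwise. By Lemma~\ref{lem:settle}$(a)$, $y_S=0$ also when $|S|=k$. Define
\[
e_S=\sum_{j\in\Jl}W_j\,y_{S\cup\{j\}}-\sigma y_S .
\]
If $y_S=0$, then $e_S=0$. Otherwise $A'=A\cup(\{u\}\times S)$ is positive and $e_S=y_S(\sum_jW_jx^{A'}_{uj}-\sigma)$. Comparing $u$ with both ends of its block by~\eqref{eq:monotone}, we get $|e_S|\le\delta$.

Let $\mu$ be the unique function, possibly with negative values, such that $y_S=\sum_{S'\supseteq S}\mu(S')$ for all $S$. Then $e_S=\sum_{S'\supseteq S}\mu(S')(W(S')-\sigma)$, and M\"obius inversion gives $|\mu(S)|\cdot|W(S)-\sigma|\le2^n\delta$. So $|\mu(S)|\le2^n\delta$ unless $S$ has type $(\tau_{uc})_c$. Since $\sum_S\mu(S)=1$, the left side of~\eqref{eq:near} equals
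\[
\Big|\sum_S\mu(S)\big(|S\cap J'_c|-\tau_{uc}\big)\Big|\le2^n\cdot2^n\delta\cdot n=\frac1{n^2}.
\]

\noindent{\it Phase 3: Rounding.}
By~\eqref{eq:near}, the integers $\sum_u\tau_{uc}$ and $|J'_c|$ differ by less than one, so they are equal. In $x^A$, move fractions of jobs within each class from the machines with a surplus to those with a deficit, until machine $u$ has exactly $\tau_{uc}$ of class $c$. Each load grows by at most $kT/n^2\le T/k$. Lemma~\ref{lem:slots} with $\Delta=T/k$ now schedules the long jobs with makespan at most $(1+3/k)T$. Lemma~\ref{lem:settle}$(c)$ completes the proof.
\end{proof}

\subsection{Ordering constraints: Proof of Theorem~\ref{thm:order}(a)}\label{sec:order}

Let $j'$ be the successor of $j$ in a chain. In~\cite{VVW} their order is enforced by
\begin{equation}\label{eq:strong}
\sum_{i=1}^{i'}x_{ij}\ge\sum_{i=1}^{i'}x_{ij'}\qquad\text{for all }i'\in[m].
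\end{equation}
Summing over $i'$ and using the job equations gives the single inequality
\begin{equation}\label{eq:weak}
\sum_{i\in[m]}i\,x_{ij}\le\sum_{i\in[m]}i\,x_{ij'} .
\end{equation}
Our upper bound needs only~\eqref{eq:weak}, and our lower bound allows~\eqref{eq:strong}. Any schedule satisfies both after a permutation of the jobs within each chain, which increases the loads by a factor of at most $1+\eps$.

\begin{proof}[Proof of Theorem~\ref{thm:order}$(a)$]
Take as chains the classes $J_1,\dots,J_s$, each in an arbitrary order. Consider an SA pseudoexpectation of degree $r=s+k$. By Lemma~\ref{lem:settle}$(c)$ it suffices to schedule the long jobs with makespan at most $T$.

We fill the machines one after another. The first unscheduled job of a chain is its \emph{current} job. Before we fill machine $i$, we have a positive set $A$ that consists of one pair $(i',j)$ for each current job $j$, with $i'\ge i$. For $i=1$ we build this set one pair at a time. This is possible because, for every job $j$, some entry $x^A_{i'j}$ is positive.

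While $A$ contains a pair $(i,j)$ in which $j$ is current, do the following. Schedule $j$ on $i$, and keep the pair in $A$. If $j$ has a successor $j'$, add to $A$ a pair $(i',j')$ with $x^A_{i'j'}>0$. The set $A$ stays positive. It has at most $s$ pairs with current jobs, and at most $k-1$ pairs on machine $i$, so $|A|<r$. In the new point $x^A$ both $j$ and $j'$ are assigned integrally, and~\eqref{eq:weak} gives $i'\ge i$.

When the loop stops, the load constraint for $x^A$ shows that the jobs scheduled on $i$ have total size at most $T$. We delete their pairs from $A$ and continue with machine $i+1$. After machine $m$ no current job is left.
\end{proof}

\section{Lower Bounds: Parity Survives Sorting and Ordering}

We prove Theorems~\ref{thm:lex}$(b)$ and~\ref{thm:order}$(b)$ with one construction. It spreads the obstruction of Lemma~\ref{lem:parity} over an expander, so that jobs move only along edges. Each machine also receives some fixed jobs, called markers. They determine its place in the lexicographic order before the rule can notice the moving jobs.

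\subsection{Parity equations on an expander}

Consider a cubic graph with a binary variable $z_e$ for each edge, which selects one of the two ends of $e$. A vertex is \emph{even} if it is selected by an even number of edges, and \emph{odd} otherwise. Let $\beta_v(z)$ be the indicator that $v$ is odd. The next result is due to Grigoriev~\cite{Gpar}; see also~\cite{Sch}. We recall its proof in the form that we need.

\begin{lemma}\label{lem:tseitin}
For every large enough even $N$ there are a cubic graph on $N$ vertices and a degree-$\ell$ SoS pseudoexpectation $\pE$ in the variables $z$, with $\ell=\Omega(N)$, such that $\pE(\beta_vf)=0$ for all vertices $v$ and all $f$ of degree at most $\ell-3$.
\end{lemma}

\begin{proof}
Write $\partial U$ for the cut of a vertex set $U$. Take a cubic graph with $|\partial U|\ge\alpha|U|$ whenever $|U|\le N/2$, where $\alpha>0$ is an absolute constant~\cite{Bol}. Let $\ell=\lfloor\alpha N/5\rfloor$, and for an edge set $F$ let $\chi_F=\prod_{e\in F}(1-2z_e)$. There are signs $\sigma_v$ with $\beta_v=(1-\sigma_v\chi_{\partial\{v\}})/2$.

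A cut $F$ with $|F|\le\ell$ equals $\partial U$ for a unique $U$ with $|U|\le N/5$. In this case put $\pE(\chi_F)=\prod_{v\in U}\sigma_v$. If $F$ is not a cut, put $\pE(\chi_F)=0$. If $F'$ is a cut and $F$, $F'$, $F\triangle F'$ have size at most $\ell$, then $\pE(\chi_{F\triangle F'})=\pE(\chi_F)\pE(\chi_{F'})$, because $2N/5<N/2$. Taking $F'=\partial\{v\}$ gives the equations.

Call two sets of size at most $\ell/2$ equivalent if their symmetric difference is a cut. The matrix with entries $\pE(\chi_F\chi_{F'})$ is block diagonal with respect to the classes. In the class of $F_0$ its entries are $\pE(\chi_{F\triangle F_0})\pE(\chi_{F'\triangle F_0})$. So it is positive semidefinite.
\end{proof}

\subsection{Construction of the hard instances}

The parameters are positive integers $t\le d$, an integer $L\ge4d+2$, and a large integer $N\equiv2\pmod4$. We set
\[
m=6N,\quad n=(t+13)m,\quad T_0=306(t+13)(L+1)+560,\quad T=T_0+\tfrac12,\quad\eta=\frac1{2(t+12)} .
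\]
Here $306=17\cdot18$ and $560=16\cdot(17+18)$. We assume that
\begin{equation}\label{eq:many}
mT_0\le\binom dt .
\end{equation}
Let $I_1,\dots,I_h$ be the lexicographic rule for these values of $n$ and $m$. The list may be empty.

\medskip\noindent{\it Cells.}
For $a\in[L]$, let $\lambda_a=17$ if $a$ is odd and $\lambda_a=18$ if $a$ is even. \emph{Cell} $a$ consists of the sizes
\[
306a+\lambda_a\kappa+\xi,\qquad\kappa\in\{0,\dots,10\},\quad\xi\in[0,\eta]\cap\mathbb{Q}.
\]
We call $\kappa$ the \emph{label} and $\xi$ the \emph{offset} of such a size. Cell $a$ lies in $[306a,306a+181)$. The interval $I_q$ \emph{cuts} a cell if $T\cdot I_q$ contains some but not all of its sizes. An interval cuts at most two cells.

\begin{lemma}\label{lem:markers}
There are an index $q^*\in\{0,\dots,h\}$, a set $\mathcal A$ consisting of all but at most $2d$ cells of one parity, and a non-empty family $\mathcal F$ of multisets of $t$ sizes from cells of the other parity, such that:
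\begin{enumerate}
\item[$(a)$] None of $I_1,\dots,I_{q^*}$ cuts a cell of $\mathcal A$.
\item[$(b)$] The integer parts of the sizes have the same sum $\Phi$ in every member of $\mathcal F$. Moreover, the whole family uses at most one size from each cell.
\item[$(c)$] Either $q^*=h$, or $\mathcal F$ has $m$ members whose signatures, truncated to the first $q^*$ entries, are pairwise distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the rule cuts fewer than $2d$ cells of each parity. Then take $q^*=h$, let $\mathcal A$ be the set of uncut odd cells, and let $\mathcal F$ consist of one multiset, with $t$ copies of $612$.

Otherwise, let $q^*$ be the first index such that $I_1,\dots,I_{q^*}$ cut at least $2d$ cells of the same parity. They cut at most $2d$ cells of the opposite parity, and we let $\mathcal A$ consist of the remaining cells of that opposite parity. Among the cut cells of the first parity, choose $d$ that are cut for the first time by distinct intervals $I_{q_1},\dots,I_{q_d}$, with $q_1<\dots<q_d\le q^*$.

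For a size $p$, let $\phi(p)\in\{0,1\}^d$ record which of these intervals contain $p/T$. In the $c$-th chosen cell, take two sizes $p_{(c)},p'_{(c)}$ that are separated by $I_{q_c}$. The vectors $\phi(p_{(c)})-\phi(p'_{(c)})$ form a triangular matrix with non-zero diagonal. By multilinearity of the determinant, we can select one size from each pair so that the $d$ vectors $\phi(p)$ are linearly independent. The $t$-element subsets of the selected sizes then have distinct truncated signatures. The sum of the integer parts of such a subset lies in $[T_0]$. So by~\eqref{eq:many}, some $m$ of them have the same sum.
\end{proof}

Let $\lambda$ be the common value of $\lambda_a$ for $a\in\mathcal A$, and let $Q=35-\lambda$. The integer parts of all sizes in $\mathcal F$ are multiples of $Q$, and $T_0\equiv16\lambda\pmod Q$.

\medskip\noindent{\it Moving jobs.}
Take the graph of Lemma~\ref{lem:tseitin}. For each edge $e$ choose a cell $a_e\in\mathcal A$, and create two \emph{bundles} of $24$ jobs in this cell. The labels of one bundle are $H$ together with zeros, and those of the other are $H'$ together with zeros. The cells and the offsets are arbitrary for now.

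\medskip\noindent{\it Fixed jobs.}
Each vertex owns six machines. A machine of the vertex $v$ receives a \emph{padding job} of size
\[
T_0-\Phi-16\lambda-4\cdot306\sum_{e\ni v}a_e .
\]
This size is a multiple of $Q$, and it exceeds $306(L+1)$. The machine also receives $t$ \emph{markers}, whose sizes form a member of $\mathcal F$.

In all schedules below, a machine of $v$ has exactly four moving jobs from each edge at $v$. By Lemma~\ref{lem:markers}$(a)$, its truncated signature does not depend on which jobs these are. If $q^*<h$, we use Lemma~\ref{lem:markers}$(c)$ to choose the markers, one machine at a time, so that the $m$ truncated signatures of the machines are distinct. In either case we number the machines in lexicographically non-increasing order of their truncated signatures. Then all these schedules satisfy~\eqref{eq:lex}.

\begin{proposition}\label{prop:hard}
The instance has $n$ jobs and $\OPT\ge T_0+1$. The program $\assign(T)$ with~\eqref{eq:lex} has an SoS pseudoexpectation of degree $\Omega(N)$. This remains true if we add~\eqref{eq:strong} for any disjoint chains, each of which consists of fixed jobs of one size.
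\end{proposition}

\begin{proof}
There are $48\cdot3N/2=12m$ moving jobs and $(t+1)m$ fixed jobs. The labels of the moving jobs sum to $16m$, and the integer parts of all sizes sum to $mT_0$. In a schedule of makespan less than $T_0+1$, the integer parts therefore sum to exactly $T_0$ on every machine. Since $\lambda$ and $Q$ are coprime, the labels of the moving jobs on each machine sum to $16$ modulo $Q$. As $Q>16$, each of these sums is at least $16$, and so each is exactly $16$. This contradicts Lemma~\ref{lem:parity}, since the number $3N/2$ of edges is odd.

We now define a schedule $X(z)$ for every binary vector $z$. The fixed jobs stay on their machines. The $H$-bundle of an edge $e$ goes to the end selected by $z_e$, and the $H'$-bundle goes to the other end. The non-zero labels that arrive at an even vertex are $H'+H'+H'$ or $H+H+H'$. In both cases they split into six of the multisets $C_1,\dots,C_4$, and we place one of these on each machine. Each has at most four elements. So we can add the jobs of label zero in such a way that every machine has exactly four jobs from each of the three bundles. Its load is then at most $T_0+(t+12)\eta=T$. At an odd vertex, we give each machine four jobs from each bundle in an arbitrary way. All these choices are made as functions of the three variables at the vertex.

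A chain of fixed jobs of one size can be put in order by permuting its jobs among their places, independently of $z$. Thus $X(z)$ always satisfies the job equations, \eqref{eq:lex} and~\eqref{eq:strong}. It can violate a load constraint only at an odd vertex.

Each $X_{ij}$ is a $0/1$-valued polynomial of degree at most three. Let $\pE$ be the functional of Lemma~\ref{lem:tseitin}, let $r=\lfloor\ell/3\rfloor-4$, and define $\pE'(f)=\pE(f(X))$ for $\deg f\le r$. This functional respects the relations $x_{ij}^2=x_{ij}$ and the job equations, and it is non-negative on squares. Let $g\ge0$ be an inequality of the program, and let $2\deg f+1\le r$. The function $g(X)$ depends only on the edges at two or fewer vertices. Write it as $\sum_\zeta g_\zeta\varphi_\zeta$, where $\varphi_\zeta$ is the indicator of an assignment $\zeta$ to these at most six edges. Then
\[
\pE'(f^2g)=\sum_\zeta g_\zeta\,\pE\big((f(X)\varphi_\zeta)^2\big).
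\]
If $g_\zeta<0$, then $\zeta$ makes one of these vertices $v$ odd. In that case $\varphi_\zeta=\beta_v\varphi_\zeta$, and the term vanishes. All other terms are non-negative.
\end{proof}

\subsection{Choice of the parameters: Proofs of Theorems~\ref{thm:lex}(b) and~\ref{thm:order}(b)}

By Proposition~\ref{prop:hard}, the gap after $\Omega(N)$ rounds is at least $(T_0+1)/T=1+1/(2T_0+1)$.

\begin{proof}[Proof of Theorem~\ref{thm:lex}$(b)$]
Let $d=2t$ and $L=4d+2$, so that $T_0=\Theta(t^2)$ and $\mathcal A\ne\emptyset$. Take the largest $t$ with $2T_0+1<1/\eps$; then $t=\Theta(1/\sqrt\eps)$. Let $N\equiv2\pmod4$ be the largest value allowed by~\eqref{eq:many}. Then $N=\Theta\big(\binom{2t}{t}/t^2\big)=2^{\Omega(1/\sqrt\eps)}$. Any choice of cells and offsets gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}$(b)$]
Let $t=6$, $d=\lfloor\eps^{-1/3}\rfloor$ and $L=d^2$. Let $N\equiv2\pmod4$ be within $4$ of $c\,\eps^{-1}\ln(1/\eps)$, for a small absolute constant $c>0$. Then $T_0=\Theta(\eps^{-2/3})$ and $\binom d6=\Theta(\eps^{-2})$. So for small $\eps$ we have~\eqref{eq:many} and $2T_0+1<1/\eps$.

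We give the moving jobs in cell $a$ distinct offsets that are multiples of $500a\eps$. The cell can then hold the bundles of $\lfloor\eta/(48\cdot500a\eps)\rfloor$ edges. This number is $\Omega(1/(a\eps))$, because $\eta=1/36$ and $a\eps\le\eps^{1/3}$. Moreover,
\[
\sum_{a\in\mathcal A}\frac1a\ge\frac12\ln\frac Ld-O(1)=\Omega(\log(1/\eps)).
\]
So all $3N/2$ edges can be placed if $c$ is small enough.

Consider two jobs whose sizes differ by a factor of at most $1+\eps$. Their sizes differ by at most $\eps T<1/2$, so they have the same integer part. Hence they are padding jobs of equal size, or they lie in one cell and have the same label. They are not moving jobs, since the sizes in cell $a$ are below $500a$ and the offsets differ by at least $500a\eps$. Two markers in one cell have equal size, by Lemma~\ref{lem:markers}$(b)$. Thus in any $\eps$-ordering, every chain with more than one job consists of fixed jobs of one size. Proposition~\ref{prop:hard} now gives a gap larger than $1+\eps$ after $\Omega(\eps^{-1}\log(1/\eps))$ rounds.
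\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} J.~Beck and T.~Fiala. ``Integer-making'' theorems. \emph{Discrete Appl. Math.}, 3:1--8, 1981.

\bibitem{BO} D.~Bienstock and N.~Ozbay. Tree-width and the Sherali-Adams operator. \emph{Discrete Optim.}, 1:13--21, 2004.

\bibitem{Bol} B.~Bollob\'as. The isoperimetric number of random regular graphs. \emph{European J. Combin.}, 9:241--244, 1988.

\bibitem{BRVW} M.~Buchem, L.~Rohwedder, T.~Vredeveld, and A.~Wiese. Additive approximation schemes for load balancing problems. In \emph{ICALP}, 2021. arXiv:2007.09333.

\bibitem{CJZ} L.~Chen, K.~Jansen, and G.~Zhang. On the optimality of exact and approximation algorithms for scheduling problems. arXiv:1310.0398, 2013.

\bibitem{EMV} K.~I. Encz, M.~Mastrolilli, and E.~Vercesi. Integrality gap preserving reductions. arXiv:2609.19967, 2026.

\bibitem{FVVV} Y.~Faenza, V.~Verdugo, J.~Verschae, and M.~Villagra. Linear programming hierarchies collapse under symmetry. arXiv:2511.07766, 2025.

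\bibitem{Gknap} D.~Grigoriev. Complexity of Positivstellensatz proofs for the knapsack. \emph{Comput. Complexity}, 10:139--154, 2001.

\bibitem{Gpar} D.~Grigoriev. Linear lower bound on degrees of Positivstellensatz calculus proofs for the parity. \emph{Theoret. Comput. Sci.}, 259:613--622, 2001.

\bibitem{HS} D.~S. Hochbaum and D.~B. Shmoys. Using dual approximation algorithms for scheduling problems: theoretical and practical results. \emph{J. ACM}, 34:144--162, 1987.

\bibitem{KLRTVV} R.~M. Karp, F.~T. Leighton, R.~L. Rivest, C.~D. Thompson, U.~V. Vazirani, and V.~V. Vazirani. Global wire routing in two-dimensional arrays. \emph{Algorithmica}, 2:113--129, 1987.

\bibitem{KMMMVW} A.~Kurpisz, M.~Mastrolilli, C.~Mathieu, T.~M\"omke, V.~Verdugo, and A.~Wiese. Semidefinite and linear programming integrality gaps for scheduling identical machines. \emph{Math. Program.}, 172:231--248, 2018.

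\bibitem{Lau} M.~Laurent. Lower bound for the number of iterations in semidefinite hierarchies for the cut polytope. \emph{Math. Oper. Res.}, 28:871--883, 2003.

\bibitem{Mar} F.~Margot. Symmetry in integer linear programming. In \emph{50 Years of Integer Programming 1958--2008}, pages 647--686. Springer, 2010.

\bibitem{RK} A.~V. Ripatti and V.~M. Kartak. Constructing an instance of the cutting stock problem of minimum size which does not possess the integer round-up property. \emph{Diskretn. Anal. Issled. Oper.}, 27(1):127--140, 2020.

\bibitem{Sch} G.~Schoenebeck. Linear level Lasserre lower bounds for certain $k$-CSPs. In \emph{FOCS}, pages 593--602, 2008.

\bibitem{VVW} V.~Verdugo, J.~Verschae, and A.~Wiese. Breaking symmetries to rescue Sum of Squares in the case of makespan scheduling. \emph{Math. Program.}, 183:583--618, 2020. arXiv:1811.08539.

\end{thebibliography}

\end{document}
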